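\documentclass[10pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{indentfirst}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\td}{trdeg}

\newtheorem{lemma}{\indent Lemma}
\newtheorem{proposition}{\indent Proposition}
\newtheorem{theorem}{\indent Theorem}
\newenvironment{myproof}[1][Proof]{\begin{proof}[\indent #1]}{\end{proof}}

\begin{document}

\title{\textbf{Gale-Robinson Twins without Genericity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

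\maketitle

\begin{abstract} Two Gale-Robinson sequences are twins when they have the same coefficients and the same invariants. Beluhov proved that generic twins of orders $6$ and $7$ give rise to matrices of rank at most $4$, and conjectured a bound for generic twins of every order. We prove these conjectures. We also show that, for nonzero coefficients, finite rank needs no genericity at all, and neither does the conjectured bound unless two parameters of the recurrence have greatest common divisor $3$ or $5$. In orders $6$ and $7$, we determine exactly which coefficients admit exceptional twins. \end{abstract}

\section{Introduction} \label{intro}

Let $n_1$, $n_2$, $n_3$ be distinct positive integers with $\gcd(n_1, n_2, n_3) = 1$ and sum $n$. The triple $\mathbf{n} = (n_1, n_2, n_3)$ is called a \emph{proper type}. A sequence $s$ of complex numbers is a \emph{Gale-Robinson sequence} of type $\mathbf{n}$ and order $n$ if
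\[s_Ns_{N + n} = a_1s_{N + n_1}s_{N + n - n_1} + a_2s_{N + n_2}s_{N + n - n_2} + a_3s_{N + n_3}s_{N + n - n_3} \tag{\textbf{R}}\]
for all $N$. Its \emph{coefficients} are $\mathbf{a} = (a_1, a_2, a_3)$ and its \emph{seed} is $\mathbf{s} = (s_0, \ldots, s_{n - 1})$. The types $(1, 2, 3)$ and $(1, 2, 4)$ give the Somos sequences of orders $6$ and $7$. Our sequences are doubly infinite unless we say otherwise.

We use the vocabulary of Beluhov \cite{B}. Given two sequences $s$ and $t$, let $s \times t$ be the matrix of all products $s_Nt_{N'}$. Its diagonal with offset $e'$ meets its anti-diagonal with offset $e''$ at the entry
\[s_{(e'' + e')/2}\,t_{(e'' - e')/2}.\]
Letting $e'$ index the rows and $e''$ the columns, all offsets being of one parity, we get a \emph{diamond sub-matrix}. It is a \emph{half-diamond sub-matrix} if either all $e'$ or all $e''$ are congruent modulo $4$. The greatest ranks of such matrices are the \emph{diamond rank} and the \emph{half-diamond rank} of $s \times t$. By the \emph{rank of the pair} $(s, t)$, we mean the former when $n$ is even and the latter when $n$ is odd.

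An \emph{invariant} is a function of $n$ consecutive terms which is conserved by (\textbf{R}) and has the form $\Phi/x_0x_1 \cdots x_{n - 1}$, where $\Phi$ is an integer polynomial in the coefficients and the $x$'s, homogeneous of degree $n$ in the $x$'s. It must also be unaffected by $x_N \to \beta^Nx_N$ and, for odd $n$, by scaling the even-indexed $x$'s. These numerators span the space $\Omega_\boxtimes$ of \cite{B}. Two sequences with the same type and coefficients are \emph{twins} if each invariant takes the same value on both.

Theorems 2 and 4 of \cite{B} say that a generic pair of twins of order $6$ or $7$ has rank at most $4$. The same bound for $(s, s)$ is deduced from them. (In order $6$, that case goes back to Ustinov's use of the work of Fedorov and Hone \cite{FH}; see \cite{B, U}.) Set $m = \lfloor n/2 \rfloor - 1$. Conjectures 5 and 6 of \cite{B} predict that generic twins of any proper type have rank at most $2^m$. This leaves two questions: what happens in higher orders, and what happens to the twins which are not generic?

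Throughout, $(i, j, k)$ stands for a cyclic permutation of $(1, 2, 3)$. Let
\[g_i = \gcd(n_j, n_k), \qquad g = g_1g_2g_3, \qquad p = m - \sum_i \big(\lceil g_i/2 \rceil - 1\big).\]
The $g_i$ are pairwise coprime. Put $\bar g = g$ for odd $g$ and $\bar g = g/2$ for even $g$. Our main result has no genericity assumption.

\begin{theorem} \label{all} Let $s$ and $t$ be any twins of a proper type, with nonzero terms and nonzero coefficients. Then the pair $(s, t)$ has rank at most $2^p\bar g$. In particular, its rank is always less than $2^{m + 1}$, and it is at most $2^m$ if none of $g_1$, $g_2$, $g_3$ equals $3$ or $5$. \end{theorem}

For the last sentence, observe that each $g_i$ contributes a factor of at most $1$ to $2^p\bar g/2^m$, except that $3$ contributes $3/2$ and $5$ contributes $5/4$. When one of the twins is generic, these exceptions disappear:

\begin{theorem} \label{gen} For every proper type, there is a nonzero polynomial $\Gamma$ with the following property. If $s$ and $t$ are twins with nonzero terms and $\Gamma(\mathbf{a}, \mathbf{s}) \neq 0$, then the pair $(s, t)$ has rank at most \[2^p\lceil g_1/2 \rceil\lceil g_2/2 \rceil\lceil g_3/2 \rceil \le 2^m.\] \end{theorem}

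This proves Conjectures 5 and 6 of \cite{B}, with a bound which matches the experimental ranks reported there. (Conjectures 1 and 2, on the pair $(s, s)$, follow by specialisation.) The proof also shows that Conjecture 3 of \cite{B}, on the number of invariants, fails for the type $(1, 3, 6)$.

In orders $6$ and $7$ we can treat all coefficients, and finite sequences too. Here twins are defined, as in \cite{B}, by the two explicit invariants $F_n$ and $G_n$ of that paper.

\begin{theorem} \label{low} Let $s$ and $t$ be twinned Somos sequences with nonzero terms, finite or infinite. In order $6$, the matrix $s \times t$ has diamond rank at most $4$ unless $a_2 = a_3 = 0$. In order $7$, it has half-diamond rank at most $4$ unless $a_1 = a_3 = 0$. For each excluded $\mathbf{a} \neq (0, 0, 0)$, there are twins which violate the bound. \end{theorem}

Our proofs, unlike those of \cite{B}, use algebraic geometry, and several ingredients are known. Following Propp \cite{FZ, CS}, we lift (\textbf{R}) to the cube recurrence, whose linear problem is due to Nimmo and Schief \cite{NS}. Doliwa \cite{D} constructed solutions of it in Prym theta functions, George \cite{Ge} gave the corresponding spectral transform for generic periodic resistor networks, and Fedorov and Hone \cite{FH} solved the order-$6$ recurrence by a Prym variety. Section \ref{theta} adapts these ideas to our setting.

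Such formulas apply only when the spectral curve is nondegenerate, whereas the curve of a given pair of twins need not even be reduced. The main new step is to deform the two sequences \emph{together}, keeping their curves equal, until the curve becomes generic. To make room for this, we allow periodic coefficients. We then bound the dimension of every level set of the invariants, by a variant of the isotropy argument which Laumon, Faltings, and Ginzburg used for Hitchin systems \cite{Gi}. The level sets turn out to be too small for degenerate twins to form a component of their own.

Sections \ref{init} and \ref{alg} are preparatory. Section \ref{inv} constructs the invariants, Section \ref{level} bounds their level sets, and Section \ref{theta} describes the nondegenerate level sets. Sections \ref{alltw}, \ref{gentw}, and \ref{o67} prove the three theorems. Section \ref{further} lists what remains open.

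\section{Initial Observations} \label{init}

Let $G = g_1 + g_2 + g_3$. Let $\epsilon = 1$ if all $n_i$ are odd, and $\epsilon = 0$ otherwise. Checking the three parity patterns gives
\[2p = n + 1 - G - \epsilon.\]
The \emph{height} of $v \in \Z^3$ is $h(v) = \mathbf{n} \cdot v$, and its \emph{parity} is that of $v_1 + v_2 + v_3$. Let $\Lambda = \ker h$. The $i$-th coordinates of the vectors of $\Lambda$ fill $g_i\Z$, and all of these vectors are even if and only if $\epsilon = 1$. We write $\mathbf{e}_i$ for the unit vectors, and we set
\[\Delta_kr(N) = \frac{r_Nr_{N + n_i + n_j}}{r_{N + n_i}r_{N + n_j}}.\]

\begin{lemma} \label{gauge} Let $r$ be a sequence of nonzero complex numbers. If $\Delta_kr = 1$ for all $k$, then $r_N = \beta^N\rho_1(N)\rho_2(N)\rho_3(N)$, where $\rho_i$ has period $g_i$. If the $\Delta_kr$ are merely constant, the same holds with an extra factor $\omega^{N^2}$. \end{lemma}

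\begin{myproof} In the first case, $r_{h(v)} = f_1(v_1)f_2(v_2)f_3(v_3)$ for some functions $f_i$. The ratio $f_i(v_i + 1)/f_i(v_i)$ is $\Lambda$-invariant, so $f_i$ is an exponential times a function of $v_i \bmod g_i$. This residue is determined by $h(v) \bmod g_i$. The product of the three exponentials is trivial on $\Lambda$, so it equals $\beta^{h(v)}$. In the second case, apply this to $r_{N + 1}/r_N$. \end{myproof}

By the same proof, the additive analogue of the system $\Delta_kr = 1$ has a solution space of dimension $G - 1$ over any field of characteristic zero.

We now enlarge the class of recurrences. Let $\F$ be such a field. For each $k$, choose a sequence $c_k$ in $\F^\times$ of period $g_i$, and replace $a_k$ in (\textbf{R}) by $-c_i(N)c_j(N)$. Thus $c$ consists of $G$ parameters. Any three nonzero complex coefficients come from a constant $c$. By a \emph{solution}, we mean a sequence in $\F^\times$ which satisfies the new recurrence.

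Given a solution, let $u_k = c_k/\Delta_ks$. Let $\cF$ be the vector space with generators $\psi_v$, for $v \in \Z^3$, and one relation for each unit square:
\begin{equation} \label{mou} \psi_{v + \mathbf{e}_i + \mathbf{e}_j} - \psi_v = u_k(h(v))(\psi_{v + \mathbf{e}_i} - \psi_{v + \mathbf{e}_j}). \end{equation}
Translations make $\cF$ a module over the Laurent polynomial ring $\F[\Lambda]$. We write $\cF[v_i \ge b]$ for the span of the generators in that half-space, and similarly $\cF[v_i \le b]$.

\begin{lemma} \label{basis} (a) Suppose that each point in a list enlarges the bounding box of the previous ones by a single layer, and that these boxes exhaust $\Z^3$. Then the corresponding generators form a basis of $\cF$.

(b) The quotients $\cF[v_i \ge b]/\cF[v_i \ge b + 1]$ and $\cF[v_i \le b]/\cF[v_i \le b - 1]$ are one-dimensional, spanned by any $\psi_v$ with $v_i = b$. The subspaces of the six half-spaces whose boundaries pass through $v$ intersect in $\F\psi_v$. Any three generators of a unit square are independent.

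(c) The generators with $0 \le h(v) < n$, and the relations which involve only them, form a presentation of $\cF$. \end{lemma}

\begin{myproof} Consider a unit cube with lowest vertex $v$, of height $N$. Substitute the relations of its three lower faces into that of any upper face. Since $n_k$ is a period of $c_k$, the recurrence turns the result into
\[s_Ns_{N + n}\psi_{v + \mathbf{e}_1 + \mathbf{e}_2 + \mathbf{e}_3} = -\sum_k c_i(N)c_j(N)s_{N + n_k}s_{N + n - n_k}\psi_{v + \mathbf{e}_k},\]
whichever upper face we chose. So the scalar functions on the cube which satisfy all six relations form a four-dimensional space. By counting dimensions, a function satisfying the relation of one face extends uniquely to the cube once we prescribe one more value. Likewise, a function satisfying the relations of the three faces at a vertex extends uniquely to the eighth vertex.

The second statement gives (c), one height at a time. The first shows that a function satisfying (\ref{mou}) on a box extends uniquely to a new layer, given any one value in that layer. This gives (a). For (b), take the basis formed by the three coordinate axes through a point. Each generator is a combination of the basis vectors in the smallest box containing it and that point. So the subspace of any half-space containing that point is spanned by basis vectors, and (b) follows. \end{myproof}

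Fix a basis $\lambda$, $\mu$ of $\Lambda$ such that all $\lambda_i$ are nonzero and, if $\epsilon = 0$, the vector $\lambda$ is odd. Then $|\lambda_i\mu_j - \lambda_j\mu_i| = n_k$ and $\gcd(\lambda_i, \mu_i) = g_i$. Write $z$ and $w$ for the translations by $\lambda$ and $\mu$, and let $d = \sum |\lambda_i|$, so that $d \equiv 1 + \epsilon \pmod 2$. Fix a lattice path $\gamma$ with steps $\sgn(\lambda_i)\mathbf{e}_i$, where $\gamma(0) = 0$ and $\gamma(l + d) = \gamma(l) + \lambda$.

By Lemma \ref{basis}, the $\psi_{\gamma(l)}$ with $0 \le l < d$ identify $\cF$ with the space of columns $\F[z^{\pm 1}]^d$. Then $w$ acts by an invertible matrix $L(z)$. Define the matrix $J(z)$ by $J\psi_{\gamma(l)} = \psi_{\gamma(l + 1)} - \psi_{\gamma(l - 1)}$. Write $X^\dagger(z)$ for the transpose of $X(1/z)$, so that $J^\dagger = -J$.

A \emph{chain} in a vector space over $\F((z))$ is a decreasing sequence of $\F[[z]]$-lattices, with one-dimensional quotients, which multiplication by $z$ maps onto itself. The \emph{standard chain} consists of the lattices $E_l$ spanned by $\psi_{\gamma(l)}$, $\psi_{\gamma(l + 1)}$, $\ldots$.

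\begin{lemma} \label{lax} (a) We have $LJL^\dagger = J$.

(b) The space $\F((z))^d$ is the direct sum of three $L$-invariant \emph{blocks}. The $i$-th block has dimension $|\lambda_i|$, and the eigenvalues of $L$ on it have valuation $\mu_i/\lambda_i$. Each $E_l$ is the sum of its projections to the blocks. The projections to the $i$-th block form a chain, which $L$ shifts by $\sgn(\lambda_i)\mu_i$ steps. Their preimages in $\cF$ are the spaces $\cF[\sgn(\lambda_i)v_i \ge b]$. The same holds at $z = \infty$, with the path reversed. \end{lemma}

\begin{myproof} (a) Assign the matrix $\psi_{v'}\psi_v^\dagger - \psi_v\psi_{v'}^\dagger$ to each edge $v \to v'$. This assignment is invariant under translation by $\lambda$, and by (\ref{mou}) its sum around a unit square vanishes. So it has equal sums along one period of $\gamma$ and of $\gamma + \mu$. These sums are $J$ and $LJL^\dagger$.

(b) Complete $\cF$ with respect to the filtration $\cF[\sgn(\lambda_i)v_i \ge b]$. By Lemma \ref{basis}, we get a space of dimension $|\lambda_i|$ over $\F((z))$, with a chain which $w$ shifts as stated. In the direct sum of the three completions, take the lattices of the three half-spaces through $\gamma(l)$. As $l$ varies, their sums form a chain whose $l$-th quotient is spanned by the image of $\psi_{\gamma(l)}$. So the natural map from $\F((z))^d$ to this direct sum is an isomorphism of spaces with chains. \end{myproof}

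The three valuations $\mu_i/\lambda_i$ are distinct, so $L$ determines the blocks. We also record some facts about $J$. Its image $J\cF$ is the common kernel of the two functionals
\begin{equation} \label{triv} \psi_v \to 1, \qquad \psi_v \to (-1)^{v_1 + v_2 + v_3}, \end{equation}
and $\det J = \pm z^{-1}(z - 1)(z - (-1)^d)$. For $q = \pm 1$, the space $V_q = \im J(q)$ therefore has codimension $\ell_q$, where $(\ell_1, \ell_{-1}) = (1 + \epsilon, 1 - \epsilon)$. The skew-symmetric matrix $J(q)$ makes $V_q$ symplectic, and $L(q)$ restricts to a symplectic map $L_q$ on it. By (\ref{triv}), the matrix $L(1)$ acts trivially on $\F^d/V_1$. Hence $\det L(1) = 1$.

\section{Algebraic Preliminaries} \label{alg}

Let $H$ be the section of the box $\prod [0, n - n_i]$ by the plane through its centre parallel to $\Lambda$. It is a centrally symmetric hexagon, with vertices $(0, n_1 + n_3, n_1)$ and the five analogous points. Up to translation, $H$ is the Minkowski sum of the segments $g_i\sigma_i$, where $\sigma_i = (n_k\mathbf{e}_j - n_j\mathbf{e}_k)/g_i$ is primitive in $\Lambda$. By Pick's formula, the sum of the segments $l_i\sigma_i$ contains
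\begin{equation} \label{pick} 1 + \sum_i l_i + \sum_k l_il_j\frac{n_k}{g_ig_j} \end{equation}
lattice points. So $H$ contains $n + 1 + G$ lattice points, of which $2p + \epsilon$ are interior. Since the $n_i$ are distinct, its lattice widths $(n_j + n_k)/g_i$ are at least $3$.

Let $\cB$ be the space of polynomials $P(y_1, y_2, y_3)$ which are supported on $H$, vanish at $(1, 1, 1)$, and are multiplied by $(-1)^d$ when the exponents are reflected in the centre of $H$. Let $\cB_0$ consist of those supported in the interior. Then $\dim \cB = G + p$ and $\dim \cB_0 = p$. Up to a monomial factor, we regard these polynomials as elements of $\CC[\Lambda]$. We call $P$ \emph{full} if its six vertex coefficients are nonzero. We write $\nu(P)$ for the greatest multiplicity of an irreducible factor of $P$ in $\CC[\Lambda]$, and $\Q(P)$ for the field generated by the coefficients of $P$.

\begin{lemma} \label{mult} If $P \in \cB$ is full and $\nu = \nu(P) \ge 2$, then $\td \Q(P) \le G + p - 2\nu + 1$. \end{lemma}

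\begin{myproof} Take a factor of multiplicity $\nu$. Multiply it by its reflection, unless the two agree up to a unit. We get a polynomial $D$, symmetric up to sign, with $D^\nu \mid P$. Its Newton polygon is a sum of segments $l_i\sigma_i$ with $\nu l_i \le g_i$.

The transcendence degree is the dimension of the space of all $\partial P$, where $\partial$ is a derivation of the algebraic closure of $\Q(P)$. Each $\partial P$ lies in $\cB$ and is divisible by $D^{\nu - 1}$. If $\sum l_i = 1$, then $D$ is $1 \pm y^{\sigma_i}$ up to a unit, and $\partial P$ is even divisible by $D^\nu$.

We claim that the quotients are supported on a polygon with at least $4\nu$ fewer lattice points than $H$. By (\ref{pick}), if we shorten $H$ in one direction only, each unit removes at least $4$ points. This settles the case of a single nonzero $l_i$, as we remove $\nu$ or at least $2(\nu - 1)$ units. If two of the $l_i$ are nonzero, then one of the two corresponding $g_i$ is at least $3$. Shortening first in the other direction, we remove at least $5(\nu - 1) + 3(\nu - 1) \ge 4\nu$ points.

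The quotients are all symmetric or all antisymmetric. So they span a space of dimension at most $(n + 2 + G - 4\nu)/2 \le G + p + 1 - 2\nu$. \end{myproof}

A full $P$ defines a curve in the toric surface of $H$, whose torus is $\operatorname{Hom}(\Lambda, \CC^\times)$. The curve is preserved by the inversion $\iota$ of this torus, which has four fixed points. For $\epsilon = 0$, call $P$ \emph{good} if the curve is smooth and contains exactly two of them. For $\epsilon = 1$, call $P$ \emph{good} if the only fixed point on the curve is the identity, this point is an ordinary node, and there are no other singularities. Goodness is a constructible condition over $\Q$.

\begin{lemma} \label{good} If $P_0 \in \cB$ is full, then a general member of $P_0 + \cB_0$ is good. \end{lemma}

\begin{myproof} There are at least two lattice lines strictly between the sides of $H$ parallel to $\sigma_i$, and each contains at least $g_i$ interior lattice points. If all interior lattice points were collinear, then for every $i$ we would have $g_i = 1$ and exactly $n - n_i - 1$ such points, which is impossible. So their convex hull contains a unimodular triangle, and their differences generate $\Lambda$.

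By Bertini's theorem, we need to examine only the common zeros of $\cB_0$. For $\epsilon = 0$, this space is spanned by the binomials $y^v - y^{v'}$, with $v$ and $v'$ opposite interior points. Their common zeros in the torus are fixed by $\iota$. All $v - v'$ lie in one nonzero class modulo $2\Lambda$, so exactly two fixed points are common zeros. There all of $\cB$ vanishes, and the binomials have nonzero differentials. For $\epsilon = 1$, take the centre of $H$ as the origin. Then $\cB_0$ is spanned by the polynomials $y^v - 2 + y^{-v}$. Their only common zero in the torus is the identity. There all of $\cB$ is singular, and their general combination has a nondegenerate Hessian.

Finally, consider the boundary divisor of a side parallel to $\sigma_i$. If $g_i = 1$, the curve meets it transversally. Otherwise, an interior point on the adjacent lattice line gives an element of $\cB_0$ which vanishes to order exactly one all along the open part of this divisor. So the general curve is smooth there too. \end{myproof}

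The last lemma is the local form of the isotropy argument.

\begin{lemma} \label{trace} Let $\partial$ and $\partial'$ be derivations of a discretely valued field which preserve its ring of integers. Let $A$ be an invertible matrix over that ring, whose eigenvalues lie in the field and are killed by both derivations. Put $TX = X - AXA^{-1}$. Then there are matrices $\xi$ and $\xi'$ with $T\xi = (\partial A)A^{-1}$ and $T\xi' = (\partial'A)A^{-1}$, and for any such matrices $\tr(\xi\,T\xi')$ is integral. If, modulo the maximal ideal, $A$ is semisimple and $\partial A$ and $\partial'A$ vanish, then this trace lies in the maximal ideal. \end{lemma}

\begin{myproof} Write $A = YA_0Y^{-1}$ with $A_0$ in Jordan form. We may take $\xi = (\partial Y)Y^{-1}$, and likewise for $\xi'$. The form $B(X, X') = \tr(X\,TX')$ is unaffected by adding elements of $\ker T$ to either argument.

Factor $Y = Y_1Y_2$, with $Y_1$ invertible over the integers and $Y_2$ upper triangular. Then $\xi = \eta + \beta$, where $\eta = (\partial Y_1)Y_1^{-1}$ is integral, and where $\beta$ and $A$ are both upper triangular in the basis $Y_1$. Similarly, $\xi' = \eta' + \beta'$. Since $T\beta'$ is strictly upper triangular, $B(\beta, \beta') = 0$. Therefore
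\[B(\xi, \xi') = \tr\big(\eta\,(\partial'A)A^{-1}\big) - \tr\big(A^{-1}(\partial A)\,\eta'\big) - B(\eta, \eta'),\]
which is integral. Under the additional hypotheses, reduce modulo the maximal ideal. The first two terms vanish, and $T\eta \equiv -T\beta$ is strictly upper triangular. As $T$ is now semisimple, $\eta$ is a strictly upper triangular matrix plus an element of $\ker T$. So is $\eta'$, and the third term vanishes too. \end{myproof}

\section{The Invariants} \label{inv}

Substitute $\psi_v = y^v\phi_{h(v)}/s_{h(v)}$ into the presentation of Lemma \ref{basis}(c). We get the $n$ linear forms
\[y_iy_js_N\phi_{N + n_i + n_j} - s_{N + n_i + n_j}\phi_N - c_k(N)\big(y_is_{N + n_j}\phi_{N + n_i} - y_js_{N + n_i}\phi_{N + n_j}\big), \qquad 0 \le N < n_k,\]
in $\phi_0$, $\ldots$, $\phi_{n - 1}$. Let $M(y)$ be their matrix. The \emph{spectral polynomial} is
\[P(c, \mathbf{s}) = \frac{\det M(y)}{s_0s_1 \cdots s_{n - 1}}.\]

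\begin{lemma} \label{spec} The spectral polynomial is a full element of $\cB$, and it equals $\det(w - L)$ up to a unit. If $C_j$ is the product of $c_j$ over one period, then
\begin{equation} \label{side} P|_{y_i = 0} = \pm(y_jy_k)^{n_i}\prod_{b = 0}^{g_i - 1}\Big(\big(c_k(b)y_j\big)^{n_k/g_i} - C_j^{\,n_j/g_ig_k}(-y_k)^{n_j/g_i}\Big). \end{equation} \end{lemma}

\begin{myproof} Set $y_i = 0$. The forms of kinds $j$ and $k$ then involve only the $\phi_N$ with $N < n_j + n_k$. On the other unknowns, the forms of kind $i$ are triangular, with determinant $\prod_{N < n_i} y_jy_ks_N$. The former forms link $\phi_N$ to $\phi_{N + n_j}$, with indices modulo $n_j + n_k$. So they split into $g_i$ cycles. Each cycle contributes one binomial of (\ref{side}), times the product of $s_{N + n_i}$ over its indices $N$. This proves (\ref{side}).

The determinant has degree at most $n - n_i$ in $y_i$, and it is homogeneous when $y_i$ has weight $n_i$. By (\ref{side}), its Newton polygon is therefore $H$. Up to rescaling the rows and columns by monomials, $M$ presents the module $\cF$. So does $w - L$, and hence their determinants agree up to a unit. By Lemma \ref{lax}(a),
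\[\det\big(w^{-1} - L(z^{-1})\big) = (-w)^{-d}\det(w - L(z))/\det L(z).\]
Here $\det L(z)$ is a power of $z$, as $\det L(1) = 1$. This gives the required symmetry. Lastly, $P(1, 1, 1) = 0$ by (\ref{triv}). \end{myproof}

So the class of $P$ modulo $\cB_0$ depends only on $c$. Conversely, $c$ is algebraic over $\Q(P)$: the vertex coefficients give powers of the $C_j$, and then the roots of (\ref{side}) give powers of the $c_k(b)$.

\begin{lemma} \label{twin} Let $c$ be constant. Then $P$ is unchanged when $s$ is shifted or reversed, and twins have equal spectral polynomials. \end{lemma}

\begin{myproof} The polynomial $P$ is determined by the module $\cF$ together with (\ref{side}). Shifting $s$ gives an isomorphic module. Reversing $s$ corresponds to $\psi_v \to \psi_{-v}$, and $P$ is symmetric. Multiplying $s$ by $\beta^N$ or by a sequence of period $g_i$ does not change (\ref{mou}). This covers scaling the even-indexed terms for odd $n$, unless $\epsilon = 1$. In that case the scaling amounts to rescaling the even generators, which again gives an isomorphic module.

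The entries of $M$ are linear in the seed. Also, $c_k = -c_1c_2c_3/a_k$ and $(c_1c_2c_3)^2 = -a_1a_2a_3$. So each coefficient of $P$, multiplied by a power of $a_1a_2a_3$, has the form $I + c_1c_2c_3I'$ with invariants $I$ and $I'$. \end{myproof}

\section{The Level Sets} \label{level}

For fixed $c$, prescribing $P$ imposes $p$ conditions on the seed. The next result limits how dependent these conditions can become.

\begin{proposition} \label{dim} Let $s$ be a complex solution, and let $\Bbbk \subseteq \CC$ be an algebraically closed field which contains $c$ and the coefficients of $P = P(c, \mathbf{s})$. Then
\[\td_\Bbbk \Bbbk(\mathbf{s}) \le n - p + \nu(P) - 1.\] \end{proposition}

We need some standard facts about a $b \times b$ matrix $A$ over an algebraically closed field of characteristic zero. Let $\delta_l(A)$ be the least codimension of an $A$-invariant subspace generated by $l$ vectors. This is the total degree of all but the $l$ largest invariant factors. By Frobenius's formula, the matrices commuting with $A$ form a space of dimension $b + 2\sum_{l \ge 1}\delta_l(A)$. If $A$ is symplectic, its centraliser $Z$ in the symplectic group has at least half of this dimension \cite[Chapter IV]{SS}. By Steinberg's theorem \cite[Chapter 6]{H}, the variety of $A$-stable complete isotropic flags has dimension $(\dim Z - b/2)/2$. So the latter dimension is at least $\frac12\sum_l \delta_l(A)$.

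\begin{myproof}[Proof of Proposition \ref{dim}] Write $\nu = \nu(P)$ and $TX = X - LXL^{-1}$, and let $e$ be the dimension of $\ker T$ over the field of rational functions of $z$.

\emph{Step 1: Two flags.} The matrix $L$ has at most $\nu$ nontrivial invariant factors, so $e - d = 2\sum_{l < \nu}\delta_l(L)$. For $q = \pm 1$, we have $\delta_l(L_q) + \ell_q \ge \delta_l(L(q)) \ge \delta_l(L)$. Since $\ell_1 + \ell_{-1} = 2$, the varieties of stable complete isotropic flags of $L_1$ and $L_{-1}$ have total dimension at least $(e - d)/2 - (\nu - 1)$. Choose a generic point in a largest component of their product. Let $\F$ be the algebraic closure of the field generated over $\Bbbk$ by the seed and these two flags. Let $W$ be the $\F$-space of all $\Bbbk$-derivations of $\F$. Its dimension is $\td_\Bbbk \F$, so it suffices to prove that
\begin{equation} \label{goal} \dim W \le n - p + (e - d)/2. \end{equation}

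Extend each $\partial \in W$ by $\partial z = 0$. It kills the eigenvalues of $L$, so $(\partial L)L^{-1} = T\xi$ for some matrix $\xi$ over $\F(z)$. By Lemma \ref{lax}(a), the involution $X^\circ = -JX^\dagger J^{-1}$ commutes with $T$ and fixes $(\partial L)L^{-1}$. So we can and do require $\xi^\circ = \xi$.

\emph{Step 2: Local lattices.} At each point $q$ of the projective $z$-line over $\F$, with local parameter $\tau$, we define two $\F[[\tau]]$-modules of matrices $\cJ_q \subseteq \cP_q$ and an integral matrix $\pi_q$. We call $0$, $\infty$, $1$, $-1$ \emph{special}. At all other points, $\cP_q = \cJ_q$ consists of all integral matrices, and $\pi_q = 0$.

For $q = \pm 1$, take $\tau = (z - q)/(z + q)$ and $E = \F[[\tau]]^d$. The dual of $E$ under the form $x^\dagger J^{-1}x'$ is $JE$. We have $\tau E \subseteq JE \subseteq E$ and $JE/\tau E = V_q$. Refine these inclusions by our flag. If $\ell_q = 2$, also insert a self-dual lattice defined over $\Bbbk$ between $JE$ and $E$. This generates an $L$-stable chain which duality maps onto itself. Let $\cP_q$ consist of the matrices which preserve each of its lattices, and $\cJ_q$ of those which map each lattice into the next. Let $Y$ be a basis of $E$ adapted to the chain. Modulo $Y^{-1}\cJ_qY$, the matrix $Y^{-1}LY$ is diagonal with entries in $\Bbbk$.

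For $q = 0$, define $\cP_0$ and $\cJ_0$ in the same way from the standard chain, but admit only block-diagonal matrices into $\cJ_0$. Let $Y \in \cP_0^\times$ be a basis adapted to the blocks. To leading order, $L$ permutes the basis lines of the $i$-th block in $g_i$ cycles. The product of the leading coefficients along a cycle is the leading coefficient of a power of an eigenvalue, and so it lies in $\Bbbk$. We can therefore rescale the basis so that all of these leading coefficients lie in $\Bbbk$.

In both cases, let $\pi_q = (\partial Y)Y^{-1}$. Then $\pi_0 \in \cP_0$. For $q = \pm 1$, the class of $\pi_q$ modulo $\cP_q$ is characterised by $\partial - \pi_q$ preserving the chain, so it is fixed by the involution. The data at $\infty$ are the images of those at $0$ under the involution; in particular, $\cP_\infty$ is the stabiliser of the standard chain at $\infty$. With $A = Y^{-1}LY$, we have $T(\xi - \pi_q) = Y(\partial A)A^{-1}Y^{-1}$. Hence, at every point,
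\[T(\xi - \pi_q) \in \cJ_q.\]

\emph{Step 3: A degree count.} Put $\cQ_q = \cJ_q + T\cP_q$. The lattices $\cP_q$ and $\cQ_q$ define vector bundles and a map $T \colon \cP \to \cQ$. Let $\cZ$ be its kernel and $\cT$ the torsion of its cokernel. A superscript $+$ denotes the part fixed by the involution, viewed as a sheaf on the line with coordinate $z + 1/z$. The special points map to three points of this line.

At $q = \pm 1$, we have $\cQ_q = \cJ_q$. The involution acts on $\cP_q/\cJ_q = \F^d$ as minus a permutation with at most one fixed point, so its fixed space has dimension $\lfloor d/2 \rfloor$. At $q = 0$, the map $T$ is invertible on the off-diagonal blocks, and its determinant there has valuation $-\sum |\lambda_i\mu_j - \lambda_j\mu_i| = -n$. On the $i$-th diagonal block, $\cQ_0$ has codimension $g_i$ in $\cP_0$, one for each cycle. Thus
\[\deg \cQ^+ - \deg \cP^+ = n - G - 2\lfloor d/2 \rfloor = 2p - d.\]

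Under the trace pairing, $\cJ_q$ is the dual of $\cP_q$ at ordinary points and $\tau$ times that dual at special points. (At $0$ and $\infty$, this is meant within the block-diagonal matrices, which contain $\ker T$.) So the cokernel of $\cP^+ \to \cQ^+$ modulo torsion is $(\cZ^+)^\vee \otimes \mathcal{O}(-3)$. Since $\cZ^+$ has rank $e$, we get $\dim \cT^+ = 2p - d + 2\deg \cZ^+ + 3e$. By Riemann--Roch,
\begin{equation} \label{euler} \tfrac12\dim \cT^+ + \dim H^1(\cZ^+) - \dim H^0(\cZ^+) = p + (e - d)/2. \end{equation}

\emph{Step 4: Isotropy.} The classes of the $T(\xi - \pi_q)$ define a linear map $W \to \cT^+$. We claim that its image has dimension at most $\frac12\dim \cT^+$.

Let $\mathcal{N}_q = T^{-1}\cJ_q$. Then $T$ identifies $\cT_q$ with the quotient of $\mathcal{N}_q$ by its intersection with $\cP_q + \ker T$. For $X, X' \in \mathcal{N}_q$, take the coefficient of $\tau^{-1}$ in $\tr(X\,TX')$ if $q$ is ordinary, and that of $\tau^0$ if $q$ is special. The left kernel of this bilinear form is the annihilator of $\cJ_q \cap \im T$, which is exactly the intersection above. The right kernel is the same, because conjugation by $L$ preserves $\cJ_q$. So we get a nondegenerate form on $\cT_q$. For $q = \pm 1$ it is invariant under the involution, and so it remains nondegenerate on the fixed part. For other $q$, the corresponding stalk of $\cT^+$ is $\cT_q$ itself.

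It is enough to show that the form vanishes on the image of $W$. We may adjoin the eigenvalues of $L$, as they ramify only at points defined over $\Bbbk$, where $\partial\tau = 0$. At ordinary points, use the first part of Lemma \ref{trace}. At special points, consider $A = Y^{-1}LY$, block by block if $q = 0$. For a block of size $b$, conjugate by the diagonal matrix with entries $\tau^{l/b}$ and divide by a suitable power of $\tau$. Neither operation affects the trace. The block becomes integral, and its reduction is an invertible monomial matrix over $\Bbbk$, which is semisimple. The second part of Lemma \ref{trace} now proves the claim.

\emph{Step 5: The kernel.} Suppose that $\partial$ maps to zero in $\cT^+$. Then each $\xi - \pi_q$ is congruent modulo $\cP_q$ to a local element of $\ker T$. These principal parts define a class in $H^1(\cZ^+)$, which depends linearly on $\partial$. If this class vanishes as well, we can choose $\xi$ so that $\xi - \pi_q \in \cP_q$ for all $q$. Such a $\xi$ is unique modulo $H^0(\cZ^+)$. It has Laurent polynomial entries and lies in both $\cP_0$ and $\cP_\infty$. So it multiplies each $\psi_{\gamma(l)}$ by a scalar. By $\xi^\circ = \xi$, these scalars alternate in sign, and so they range over a space of dimension $\epsilon$. Therefore, at most $\epsilon - \dim H^0(\cZ^+)$ more linear conditions on $\partial$ allow us to take $\xi = 0$.

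By (\ref{euler}), we have found a subspace of $W$ of codimension at most $p + (e - d)/2 + \epsilon$ whose elements kill $L$ and the coordinates of both flags. Let such a $\partial$ act on $\cF = \F[z^{\pm 1}]^d$ coefficient-wise. It preserves the blocks and the standard chains at $0$ and $\infty$. By Lemmas \ref{lax}(b) and \ref{basis}(b), it satisfies $\partial\psi_v = \beta_v\psi_v$ for some scalars $\beta_v$. The derivative of (\ref{mou}) must be proportional to (\ref{mou}), so $\beta_v$ depends only on the parity of $v$. It vanishes along $\gamma$, hence everywhere, and thus $\partial u_k = 0$.

So $\partial s_N/s_N$ lies in the $(G - 1)$-dimensional space mentioned after Lemma \ref{gauge}, and it determines $\partial$. Since $p + \epsilon + G - 1 = n - p$, this proves (\ref{goal}). \end{myproof}

\section{Theta Functions} \label{theta}

We use the following facts \cite{F, M}. Let $C$ be a connected smooth curve of genus $2p$, with an involution $\iota$ which has exactly two fixed points. Then the kernel of $1 + \iota$ on the Jacobian is an abelian variety of dimension $p$, the \emph{Prym variety}. It is generated by the classes $U_q = \iota q - q$, and the polarisation of the Jacobian restricts on it to twice a principal polarisation. Also, the theta function of any principally polarised abelian variety of dimension $p$ satisfies an addition formula
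\begin{equation} \label{add} \theta(x + x')\,\theta(x - x') = \sum_{l = 1}^{2^p}\Theta_l(x)\Theta_l(x'). \end{equation}

\begin{proposition} \label{prym} Fix a complex $c$ and a good $P$. There exist a theta function $\theta$ as above, vectors $V, Z_N \in \CC^p$ with $Z_{N + g} = Z_N + gV$, and sequences $\kappa_k$ of period $g$, with the following property. Every solution with spectral polynomial $P$ has the form
\[s_N = r_N\,\theta(\zeta + Z_N), \qquad \Delta_kr = \kappa_k,\]
for some $\zeta$ and $r$, up to a factor of period $2$ when $\epsilon = 1$. If $c$ is constant, we can take $Z_N = NV$ and constant $\kappa_k$. \end{proposition}

\begin{myproof} \emph{The line bundles.} Let $C$ be the normalisation of the curve of $P$. It has exactly two fixed points $Q_1$ and $Q_2$; for $\epsilon = 1$, they lie over the node. As the cokernel of a square matrix with determinant $P$, the module $\cF$ is torsion-free of rank one on the affine curve. At the node, if there is one, its fibre is two-dimensional by (\ref{triv}). So $\cF$ is the module of sections of a line bundle on the affine part of $C$. The functionals (\ref{triv}) span the same space as the evaluations at $Q_1$ and $Q_2$.

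Each $\cF[v_i \ge b]$ is a module over the ring of the toric chart containing one boundary divisor. It is finitely generated, as (\ref{mou}) reduces any generator to ones with the same $v_i$ and height in $[0, n - 1]$. Its quotient by $\cF[v_i \ge b + 1]$ is supported at a boundary point $q_i(b)$. In that quotient,
\begin{equation} \label{lead} \psi_v = u_k\psi_{v + \mathbf{e}_j} = -u_j\psi_{v + \mathbf{e}_k}, \end{equation}
with $u_j$ and $u_k$ taken at $h(v)$. So $q_i(b)$ is a root of one binomial in (\ref{side}), and it depends only on $c$ and $b \bmod g_i$. The multipliers in $\cF[v_i \le b + 1]/\cF[v_i \le b]$ are the reciprocal ones, so this quotient is supported at $\iota q_i(b)$.

The six half-spaces through $v$ thus define a line bundle $\cL_v$ on $C$. In additive notation, $\cL_{v + \mathbf{e}_i} = \cL_v + U_{q_i(v_i)}$. By Lemma \ref{basis}(b), the global sections of $\cL_v$ are the multiples of $\psi_v$. Hence each $\psi_v$ is supported on a single component of $C$. Since any three generators of a unit square are independent, all four share this component. So $C$ is connected. Its genus is the number of interior points of $H$ minus $\epsilon$, which is $2p$.

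\emph{Duality.} By Lemma \ref{lax}(b), the direct image of $\cL_0$ on the $z$-line is spanned by the $\psi_{\gamma(l)}$ with $l \ge 0$ at $0$, and with $l \le 0$ at $\infty$. By duality for the finite map $z$, the direct image of $K_C - \cL_0$ consists of row vectors times $dz/z$. It is spanned by the $\psi_{\gamma(l)}^\dagger$ with $l < 0$ at $0$, and with $l > 0$ at $\infty$. The map $x \to Jx^\dagger$ inverts the actions of $z$ and $w$, by Lemma \ref{lax}(a). It takes these two lattices onto those of $\cL_0$ at $\infty$ and $0$. Its image $J\cF$ consists of the sections which vanish at $Q_1$ and $Q_2$. So $\cL_0$, and with it every $\cL_v$, lies in
\[X = \{\cL : \cL + \iota\cL = K_C + Q_1 + Q_2\},\]
a translate of the Prym variety whose members have degree $2p$.

\emph{The theta divisor.} Let $X_0$ be the set of $\cL \in X$ such that $\cL - Q_1 - Q_2$ has a nonzero section. By Riemann--Roch, this means that $\dim H^0(\cL) \ge 2$. So $\cL_v \notin X_0$. For a rational section $f$ of $\cL \in X$, the product $f \cdot \iota f$ is a differential. It is $\iota$-invariant, as we see by comparing signs in the fibre at $Q_1$. By the residue theorem, a regular $f$ vanishes at $Q_1$ if and only if it vanishes at $Q_2$. Hence $\psi_v(Q_1) \neq 0$. For $\epsilon = 0$, we choose $Q_1$ to be the identity. For $\epsilon = 1$, we multiply $s$ by a suitable sequence of period $2$. Either way, we may assume that $\psi_v(Q_1)$ does not depend on $v$.

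Let $D_q$ be the pullback of the theta divisor of $C$ under the map $\cL \to \cL - q$ on $X$. We claim that there is a divisor $\Xi$ supported in $X_0$ with
\begin{equation} \label{split} D_q = \Xi + \Xi_q \end{equation}
for all $q$, where $\Xi_q$ is the translate of $\Xi$ by $-U_q$. This is in essence classical \cite[Chapter 5]{F}, but the proof is short. Let $q \neq Q_1, Q_2$. By Serre duality, $\cL \in D_q$ if and only if $\cL + \iota q - Q_1 - Q_2$ has a nonzero section $f$. Then $f \cdot \iota f$ has equal residues at $q$ and $\iota q$ and no other poles. So both residues are zero, and $f$ vanishes at $q$ or at $\iota q$. It follows that $D_q$ is the union of $X_0$ and its translate by $-U_q$, as a set. For general $q$, these two sets share no divisor, because the $U_q$ generate the Prym variety. So, for infinitely many $q$ and by continuity for all, $D_q = \Xi + \Xi'_q$ with fixed $\Xi$ and $\Xi'$. Since $D_q$ is the translate of $D_{\iota q}$ by $-U_q$, we get $\Xi = \Xi'$, as claimed.

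By (\ref{split}), the divisor $\Xi$ is a principal polarisation. We choose the origin of $X$ so that $\Xi$ is the divisor of $\theta$.

\emph{The formula.} The class of $\cL_v$ is $\Lambda$-invariant. So the homomorphism $v \to \cL_v - \cL_0$ on $\prod g_i\Z$ has the form $h(v)V$. Lift $V$ to $\CC^p$. Lift the $U_{q_i(b)}$ periodically in $b$, so that their sum over one period is $g_in_iV$. We get lifts $\zeta + Z_{h(v)}$ of the $\cL_v$, with $Z_{N + g} = Z_N + gV$. For constant $c$, the same argument applies on all of $\Z^3$ and gives $Z_N = NV$.

Let $U = U_{q_j(v_j)}$ and $\cL = \cL_v$, and let $\vartheta$ be the theta function of $C$. By Riemann's theorem,
\[\frac{\psi_{v + \mathbf{e}_j}}{\psi_v}(q) = f_0(q)\,\frac{\vartheta(\cL + U - q)\,\vartheta(\cL - Q_1)}{\vartheta(\cL - q)\,\vartheta(\cL + U - Q_1)}.\]
Here $f_0$ accounts for the simple zero at $q_j(v_j)$ and the simple pole at $\iota q_j(v_j)$, and it does not depend on $\cL$. For fixed $q$, the last fraction is a meromorphic function of $\cL \in X$. By (\ref{split}), it has the same divisor as
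\begin{equation} \label{ratio} \frac{\theta(\cL)\,\theta(\cL + U + U_q)}{\theta(\cL + U)\,\theta(\cL + U_q)}, \end{equation}
so the two differ by a constant factor. Take $q = q_i(v_i)$ and compare with (\ref{lead}). We find that $\Delta_k$ of $s_N/\theta(\zeta + Z_N)$ depends only on $c$, $P$, and $N \bmod g$. For constant $c$, it does not depend on $N$. \end{myproof}

\section{All Twins} \label{alltw}

By a \emph{generic point} of an irreducible variety over $\overline{\Q}$, we mean a complex point whose transcendence degree equals the dimension. A regular function defined over $\overline{\Q}$ which vanishes at such a point vanishes identically. Put $\hat g = 2^\epsilon g$.

\begin{proposition} \label{core} Let $s$ and $t$ be complex solutions with the same $c$ and the same spectral polynomial. Then the matrix with entries $s_{N + \hat gl}\,t_{N - \hat gl}$, indexed by $N$ and $l$, has rank at most $2^p$. \end{proposition}

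\begin{myproof} By Lemma \ref{spec}, the condition $P(c, \mathbf{s}) = P(c, \mathbf{t})$ amounts to $p$ equations on the torus $(\CC^\times)^{G + 2n}$. Take an irreducible component of this variety through the given point. It has dimension at least $G + 2n - p$. Every term of either sequence is a rational function which is regular and nonzero at the given point. So we may replace that point by a generic point of the component.

Let $\Bbbk$ be the algebraic closure of $\Q(P)$. It contains $c$. Applying Proposition \ref{dim} to both sequences, we get
\[G + 2n - p \le \td \Q(P) + 2(n - p + \nu(P) - 1),\]
or $\td \Q(P) \ge G + p - 2\nu(P) + 2$. By Lemma \ref{mult}, this forces $\nu(P) = 1$. But then $P$ is a generic point of $\cB$, and by Lemma \ref{good} it is good.

Apply Proposition \ref{prym}, with data $(r, \zeta)$ for $s$ and $(r', \zeta')$ for $t$. The factors of period $2$ only rescale the rows of our matrix. The first part of Lemma \ref{gauge} applies to both $r'_N/r_N$ and $r_{N + g}/r_N$. In particular, $r_{N + g}r_{N - g}/r_N^2$ is constant. It follows that $r_{N + \hat gl}\,r'_{N - \hat gl}$ is a function of $N$ times a function of $l$. What remains is
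\[\theta(\zeta + Z_N + \hat glV)\,\theta(\zeta' + Z_N - \hat glV),\]
which has rank at most $2^p$ by (\ref{add}). \end{myproof}

\begin{myproof}[Proof of Theorem \ref{all}] Choose a constant $c$ which yields the given coefficients. By Lemma \ref{twin}, Proposition \ref{core} applies to $s$ and any shift of $t$. So the rows of a diamond sub-matrix whose offsets $e'$ lie in one class modulo $2\hat g$ have rank at most $2^p$.

For even $n$, the offsets of one parity fall into $\hat g = \bar g$ such classes. For odd $n$, the number $\hat g$ is even, and a class modulo $4$ splits into $\hat g/2 = \bar g$ such classes. If it is the offsets $e''$ that are congruent modulo $4$, we first reverse $t$. This exchanges the diagonals with the anti-diagonals, and by Lemma \ref{twin} it preserves the spectral polynomial. \end{myproof}

\section{Generic Twins} \label{gentw}

In this section, $c$ is constant.

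\begin{lemma} \label{const} If $c_1$, $c_2$, $c_3$, and the terms of the seed are algebraically independent, then $P$ is good. \end{lemma}

\begin{myproof} Suppose that $\nu(P) \ge 2$, and take $D$ and the $l_i$ as in the proof of Lemma \ref{mult}. By (\ref{side}), on a side parallel to $\sigma_i$ the polynomial $P$ is the $g_i$-th power of a binomial, with end coefficients $\pm c_j^{n_j}$ and $\pm c_k^{n_k}$. Follow the Newton polygon of $D$ from a vertex to the opposite one. We find that $\prod_i (c_j^{n_j}/c_k^{n_k})^{l_i/g_i} = \pm 1$. So the three fractions $l_i/g_i$ are equal. As the $g_i$ are pairwise coprime, their common value is an integer. But it lies in $(0, 1/2]$.

Thus $\nu(P) = 1$. By Proposition \ref{dim}, the coefficients of $P$ have transcendence degree $p$ over $\Q(c)$. So $P$ is generic in its class modulo $\cB_0$, and Lemma \ref{good} applies. \end{myproof}

When $P$ is good, Proposition \ref{prym} and Lemma \ref{gauge} give
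\begin{equation} \label{form} s_N = \omega^{N^2}\beta^N\rho_1(N)\rho_2(N)\rho_3(N)\,\theta(\zeta + NV), \end{equation}
up to a factor of period $2$ when $\epsilon = 1$. We can use the same $\omega$, $\theta$, and $V$ for all solutions with this $P$. The spectral polynomial does not see the factors $\rho_i$, so we need invariants which do. Suppose that $g_i \ge 3$ is odd, and let
\begin{align*} K_N = {} & \sum_{b} \frac{a_ia_js_{b + n_i}s_{b + n_j - n_i} + a_ks_{b - n_i}s_{b + n_j + n_i}}{s_bs_{b + n_j}} \\ & + \sum_{b} \frac{a_ia_ks_{b + n_i}s_{b + n_k - n_i} + a_js_{b - n_i}s_{b + n_k + n_i}}{s_bs_{b + n_k}}. \end{align*}
Here $b \equiv N \pmod{g_i}$, with $N \le b < N + n_k$ in the first sum and $N \le b < N + n_j$ in the second. Each summand is unaffected by the rescalings in the definition of an invariant.

\begin{lemma} \label{extra} In the setting of (\ref{form}), we have $K_N = \kappa\,\rho_i(N - n_i)\rho_i(N + n_i)/\rho_i(N)^2$, where $\kappa \neq 0$ is the same for all solutions with the given $P$. Moreover, the elementary symmetric functions of $K_1$, $\ldots$, $K_{g_i}$ and the sum $\sum_{N = 1}^{g_i}K_NK_{N + 1}$ are invariants. \end{lemma}

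\begin{myproof} The points $q_i(b)$ now coincide. At this point $q$, the curve is smooth and tangent to the boundary. So we can define a local parameter by $y^{\sigma_i} = y^{\sigma_i}(q)(1 + \tau)$. Write
\[\psi_v/\psi_0 = \chi_v\tau^{v_i}(1 + \eta_v\tau + \cdots).\]
Then $\chi_v \neq 0$ and $\eta_{v + \sigma_i} = \eta_v + 1$. Put $b = h(v) + n_i$. The $\chi_v$ satisfy (\ref{lead}), and hence $\chi_{v + \mathbf{e}_i}/\chi_v = f(v_i)s_{b - n_i}s_{b + n_i}/s_b^2$ for some function $f$. The next order of (\ref{mou}) gives
\[\eta_{v + \mathbf{e}_j} - \eta_v = \frac{\chi_{v + \mathbf{e}_i}}{\chi_v}\left(u_k(b - n_i) - \frac{1}{u_k(b)}\right) = f(v_i)\,\frac{c_ks_{b + n_i}s_{b + n_j - n_i} - c_k^{-1}s_{b - n_i}s_{b + n_j + n_i}}{s_bs_{b + n_j}}.\]
The same holds with $(\mathbf{e}_j, n_j, c_k)$ replaced by $(\mathbf{e}_k, n_k, -c_j)$. Start from $b = N$, and take the step $\mathbf{e}_j$ when $b < N + n_k$ and the step $-\mathbf{e}_k$ otherwise. After $(n_j + n_k)/g_i$ steps, we have moved by $\sigma_i$. Summing along this path, we get $f(v_i)K_N = c_1c_2c_3$. On the other hand, (\ref{ratio}) with $U = U_q = n_iV$ evaluates $\chi_{v + \mathbf{e}_i}/\chi_v$ up to a constant. Together with (\ref{form}), this proves the formula for $K_N$.

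By Lemma \ref{const}, it follows that $K_{N + g_i} = K_N$ identically. So the listed functions are conserved. To bound their denominators, take $n_i \le N < n_i + g_i$. Each denominator in $K_N$ consists of two distinct terms with indices in $[n_i, n - 1]$, congruent to $N$ modulo $g_i$. Each product in a numerator has at most one factor outside of the seed, namely some $s_{n + l}$ with $0 \le l < n_i$ and $l \equiv N$. By (\textbf{R}) and induction on $l$, the denominator of $s_{n + l}$ divides the product of the $s_{l'}$ with $0 \le l' \le l$ and $l' \equiv l$. So the denominator of $K_N$ divides the product of the seed terms in the class of $N$. Our functions are multilinear in the $K_N$ of distinct classes, and therefore they are invariants. \end{myproof}

\begin{myproof}[Proof of Theorem \ref{gen}] We choose $\Gamma$ so that $\Gamma(\mathbf{a}, \mathbf{s}) \neq 0$ ensures two things. First, the coefficients are nonzero and $P$ is good; this is possible by Lemma \ref{const}. Second, for each odd $g_i \ge 3$, the only permutations of the indices modulo $g_i$ which preserve the value of $\sum K_NK_{N + 1}$ on $s$ are the maps $N \to b \pm N$. This is possible because each other permutation imposes a nontrivial homogeneous equation on the $K_N$, whereas by varying $\rho_i$ we can multiply the $K_N$ by any numbers with product $1$.

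Let $t$ be a twin of $s$. It also has the form (\ref{form}), with data $\beta'$, $\rho'_i$, $\zeta'$. A diamond sub-matrix of $s \times t$ is the entry-wise product of the corresponding matrices for the individual factors, so its rank is at most the product of their ranks. The exponential factors contribute $1$, and by (\ref{add}) the theta functions contribute at most $2^p$. An even period occurs only for odd $n$. In a half-diamond sub-matrix, factors of period $2l$ give at most $l$ distinct rows or at most $l$ distinct columns. This handles an even $g_i$, as well as the extra factor for $\epsilon = 1$.

Let $g_i \ge 3$ be odd. By Lemma \ref{extra} and the choice of $\Gamma$, we have $K_N(t) = K_{b \pm N}(s)$ for some $b$ and some sign. Since $n_i$ is coprime to $g_i$, it follows that $\rho'_i(N)$ is $\rho_i(b \pm N)$ times a geometric progression. The entry $\rho_i(N)\rho_i(b \pm N')$ depends only on the offsets $e'$ and $e''$ modulo $g_i$. Exchanging its two arguments shows that it is an even function of $e' - b$ for the plus sign, and of $e'' - b$ for the minus sign. So this factor contributes at most $(g_i + 1)/2$. \end{myproof}

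Conjecture 3 of \cite{B} says that $\dim \Omega_\boxtimes = \lfloor n/2 \rfloor$. Take the type $(1, 3, 6)$, where $n = 10$, $g_1 = 3$, and $p = 3$. By the proof of Lemma \ref{const}, the coefficients of $P$ span a four-dimensional space, constants included. They do not depend on $\rho_1$. As functions of $\rho_1$, the invariants $K_1 + K_2 + K_3$ and $K_1K_2 + K_2K_3 + K_3K_1$ are linearly independent modulo constants. So $\dim \Omega_\boxtimes \ge 6 > 5$.

Here, as in \cite{B}, the rescalings which an invariant must respect depend only on the parity of $n$. When some $g_i \ge 3$, the recurrence has the further symmetries $s \to \rho_is$. Theorem \ref{all} uses only invariants which respect these too.

\section{Orders 6 and 7} \label{o67}

Let $F = \Phi/\Pi$ and $F' = \Psi/\Pi$, where $\Pi = x_0 \cdots x_{n - 1}$, be the invariants $F_n$ and $G_n$ listed in \cite[Section 5]{B}. It is shown there that, together with the constants, they span all invariants over the field of rational functions of the coefficients.

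\begin{myproof}[Proof of Theorem \ref{low}] Consider first order $7$ with $a_2 = a_3 = 0$ and $a_1 \neq 0$. The sequences are then $\omega^{N^2}\beta^N\rho(N)$, with $\omega^{12} = a_1$ and $\rho$ of period $6$. So the half-diamond rank is at most $3$. In all other cases allowed by the theorem, $F$ is a nonconstant function of the seed.

The twins form a subvariety of $\CC^3 \times (\CC^\times)^{2n}$ defined by two equations. As in Section \ref{alltw}, we replace the given point by a generic point $(\mathbf{a}, \mathbf{s}, \mathbf{t})$ of a component through it. Its transcendence degree is at least $2n + 1$. It suffices to show that each of $(\mathbf{a}, \mathbf{s})$ and $(\mathbf{a}, \mathbf{t})$ is algebraically independent. Both sequences then extend to $\Z$ with nonzero terms, and Theorem \ref{all} applies.

Since $F$ is nonconstant, $\mathbf{a}$ has transcendence degree at least $2$. So at most one coefficient vanishes. The exponent strings of the lexicographically leading terms of $\Phi$ and $\Psi$ are then as follows:
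\[\begin{array}{c|ccc|cc} & \multicolumn{3}{c|}{n = 6} & \multicolumn{2}{c}{n = 7} \\ & a_2a_3 \neq 0 & a_2 = 0 & a_3 = 0 & a_3 \neq 0 & a_3 = 0 \\ \hline \Phi & 201102 & 201021 & 201102 & 2100121 & 2002111 \\ \Psi & 210012 & 210012 & 200211 & 2101012 & 2011021 \end{array}\]
In each case, the leading monomials of $F$ and $F'$ are multiplicatively independent. So $F$ and $F'$ are algebraically independent.

Suppose that one seed is algebraically independent over $\Q(\mathbf{a})$. Then so are the two common values of the invariants. Counting transcendence degrees, we see that $\mathbf{a}$ and the other seed are algebraically independent too, and we are done. Otherwise, the same count shows that $\mathbf{a}$ is algebraically independent, that both seeds have transcendence degree $n - 1$ over $\Q(\mathbf{a})$, and that the common values $f$ and $f'$ are algebraic over $\Q(\mathbf{a})$. So $\Phi - f\Pi$ and $\Psi - f'\Pi$ have a common factor which is not a monomial.

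Both polynomials are quadratic in $x_0$. In order $6$, their leading coefficients are
\[x_2x_5R \quad \text{and} \quad x_4(a_3x_1x_5^2 + a_1x_3R), \qquad R = a_2x_3x_5 + a_3x_4^2.\]
In order $7$, they are
\[x_4x_5S \quad \text{and} \quad x_3x_6S + a_1x_2x_5^2R, \qquad R = a_2x_3x_6 + a_3x_4x_5, \quad S = a_3x_1x_5x_6 + a_1x_3R.\]
Each pair is coprime. So the common factor has a constant leading coefficient in $x_0$. But it is homogeneous both for the usual degree and when $x_N$ has weight $N$. Hence it is a power of $x_0$, a contradiction.

It remains to treat $\mathbf{a} = (a_1, 0, 0)$ in order $6$ and $\mathbf{a} = (0, a_2, 0)$ in order $7$. Here $\Phi$ and $\Psi$ vanish, so any two sequences are twins. Choose $\omega$ with $\omega^{10} = a_1$ or $\omega^{20} = a_2$, respectively. Let $t_N = \omega^{N^2}$, and let $s$ be obtained from $t$ by doubling every fifth term. Both satisfy the recurrence. Up to rescaling its rows and columns, a contiguous $5 \times 5$ diamond or half-diamond sub-matrix of $s \times t$ is the all-ones matrix plus a permutation matrix. So it is nonsingular. \end{myproof}

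\section{Further Work} \label{further}

The main remaining question concerns the types where some $g_i$ is $3$ or $5$. For them, we have the bound $2^m$ for generic twins, but the bound for all twins can be as large as $\frac{15}{8} \cdot 2^m$. We do not know whether $2^m$ can be exceeded. The difficulty is that our deformation passes through periodic coefficients, where we have no analogue of the $K_N$.

For $n \ge 8$, Theorem \ref{all} also says nothing about vanishing coefficients, or about finite sequences whose continuation runs into a zero. Theorem \ref{low} shows that some condition on the coefficients is necessary. It would be interesting to find the exact condition for every type, and to have a proof of Theorem \ref{all} as elementary as its statement.

\end{document}
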